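\documentclass[12pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts,url}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\mat}{Mat}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tb}{\mathbf{T}}
\newcommand{\tm}{\mathbb{T}}

\title[Liouville integrability of quadratic tetrahedron maps]
{Liouville integrability and non-integrability of quadratic set-theoretical solutions to the Zamolodchikov tetrahedron equation}
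\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the tetrahedron maps $(X,Y,Z)\mapsto(X,Y+XMZ,Z)$ on $n\times n$ matrices are Liouville integrable. Igonin and Konstantinou-Rizos~\cite{IKR} proved integrability for the members of their family with $\rk M\le n/2$ and asked about the other members. We show that the map is integrable, with a constant Poisson bracket and integrals of degree at most three, unless $n\ge3$ is odd and $M$ is invertible. In that case no analytic Poisson bracket of constant rank makes it analytically integrable. All possible ranks of the bracket are found.

These results follow from a criterion which reduces analytic Liouville integrability of a triangular quadratic map with diagonalisable linear part to linear algebra. Using the criterion, we also obtain necessary and sufficient conditions for integrability of the tetrahedron map $(X,Y+XZ,Z)$ on any finite-dimensional complex associative algebra, and of the matrix generalisation $(X,YK+XZ,KZK^{-1})$ of Sergeev's map with diagonalisable~$K$.
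\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification 2020:} 16T25, 37J70, 53D17.

\noindent\textbf{Keywords:} Zamolodchikov tetrahedron equation, tetrahedron maps, Liouville integrability, Poisson brackets, associative algebras, normal forms.

\section{Introduction}
\label{sintr}

The tetrahedron equation was introduced by Zamolodchikov~\cite{Zam} as a three-dimensional counterpart of the Yang--Baxter equation. Its set-theoretical solutions, called tetrahedron maps, arise from matrix refactorisation problems, from integrable lattice equations, and from various algebraic structures (see, e.g.,~\cite{DK,IKR23,KKS,KNPT,Sergeev} and references therein). A tetrahedron map on a manifold is also a discrete dynamical system, and one can ask whether this system is integrable in the sense of Liouville.

From a nonstandard refactorisation problem, Igonin and Konstantinou-Rizos~\cite{IKR} derived polynomial tetrahedron maps $\tm_{n,m}$, $1\le m\le 2n-1$, acting on triples of $n\times n$ matrices. They proved that $\tm_{n,m}$ is Liouville integrable for $m\le n/2$ and for $m\ge3n/2$, and posed the problem of doing this for the remaining values of~$m$. Igonin~\cite{Ig} showed that $\tm_{n,m}$ is a particular case of the tetrahedron map
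\begin{equation}
\label{tM}
\tb_M(X,Y,Z)=(X,\,Y+XMZ,\,Z),
\end{equation}
and transferred the integrability results to the maps with $X$ and $Z$ interchanged. In both papers integrability is obtained only when $\rk M\le n/2$. To our knowledge, the other cases have remained open.

In this paper we solve this problem completely. Section~\ref{sprel} fixes the definitions. As in~\cite{Ig,IKR}, the Poisson bracket is required to have constant rank.

In Section~\ref{scrit} we consider triangular quadratic maps with diagonalisable linear part. Theorem~\ref{tcrit} says that such a map is analytically Liouville integrable near the origin if and only if its normal form preserves a nonzero constant bracket whose symplectic leaf contains a certain explicit subspace. When this condition holds, we construct polynomial integrals on the whole space.

In Sections~\ref{smat} and~\ref{sK} the criterion is applied to tetrahedron maps, with the following results.
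\begin{itemize}
\item The map~\eqref{tM} is analytically Liouville integrable unless $n\ge3$ is odd and $M$ is invertible, in which case it is not (Corollary~\ref{cM}). Hence $\tm_{n,m}$ is integrable for all $m\ne n$, while $\tm_{n,n}$ is analytically integrable only for $n=1$ and for even~$n$.
\item For $n\ge2$ and $M\neq0$ the possible ranks of the bracket are exactly the even numbers from $n^2$ to $3n^2-2n\rk M$. The integrals can be chosen independent at every point if and only if $\rk M\le n/2$, which explains the bound in~\cite{IKR} (Theorem~\ref{tranks}).
\item The map $(X,Y+XZ,Z)$ on a finite-dimensional complex associative algebra $\cA\ne0$ fails to be analytically integrable exactly when $\dim\cA$ is odd, $\cA^2=\cA$, and $\cA$ has no one-dimensional left or right ideal. Even then it is integrable on the complement of the subspace $X=Z=0$ (Theorem~\ref{talg}).
\item For the second family of matrix maps from~\cite{IKR}, which generalises a map of Sergeev~\cite{Sergeev} and depends on a matrix~$K$, we characterise integrability in terms of the spectrum of~$K$, assuming that $K$ is diagonalisable (Theorem~\ref{tK}).
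\end{itemize}
Examples~\ref{e22} and~\ref{e32} give explicit brackets and integrals for small~$n$. Section~\ref{sconc} lists some remaining questions.

Throughout the paper,
\begin{itemize}
\item $\bK$ stands for $\bR$ or $\bC$, and over $\bC$ all functions and brackets are holomorphic;
\item $\mat_n(\bK)$ is the algebra of $n\times n$ matrices, with unit $\mathbf{1}_n$;
\item $x_{ij}$, $y_{ij}$, $z_{ij}$ are the entries of $X,Y,Z\in\mat_n(\bK)$.
\end{itemize}

\section{Preliminaries}
\label{sprel}

For a set $W$, a map $T\colon W^3\to W^3$ is a \emph{tetrahedron map} if
\[
T^{123}\circ T^{145}\circ T^{246}\circ T^{356}=T^{356}\circ T^{246}\circ T^{145}\circ T^{123}
\]
on $W^6$, where the superscripts indicate the three factors to which $T$ is applied.

\begin{proposition}[\cite{Ig,IKR}]
Let $\cA$ be an associative algebra, and let $M,K\in\mat_n(\bK)$ with $K$ invertible. Then~\eqref{tM} and
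\begin{align}
\label{tA}
\tb_{\cA}(X,Y,Z)&=(X,\,Y+XZ,\,Z), && X,Y,Z\in\cA,\\
\label{mK}
\tm_K(X,Y,Z)&=(X,\,YK+XZ,\,KZK^{-1}), && X,Y,Z\in\mat_n(\bK),
\end{align}
are tetrahedron maps.
\end{proposition}

According to~\cite{Ig}, the map $\tm_{n,m}$ is~\eqref{tM} for the matrix $M$ with ones in the positions $(i,i+n-m)$ and zeros elsewhere. This matrix has rank $n-|n-m|$. (For $m>n$ the notation in~\cite{IKR} is $\tilde{\tm}_{n,m}$.)

We use the same notion of integrability as~\cite{Ig,IKR}; see also~\cite{Fordy,Veselov}.

\begin{definition}
\label{dli}
Let $F$ be a map of a $k$-dimensional manifold to itself. A \emph{Liouville structure of rank} $2r>0$ for $F$ consists of
\begin{itemize}
\item a Poisson bracket which has rank $2r$ at every point and satisfies $\{f\circ F,g\circ F\}=\{f,g\}\circ F$,
\item $F$-invariant Casimir functions $C_1,\dots,C_{k-2r}$,
\item $F$-invariant functions $I_1,\dots,I_r$ in involution, called \emph{integrals},
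\end{itemize}
such that the differentials of all the $C_s$ and $I_l$ are linearly independent on an open dense set. The structure is \emph{smooth}, \emph{analytic}, or \emph{polynomial} if the bracket and the functions are of this class. It is \emph{regular} if the differentials are independent everywhere. A map possessing a Liouville structure is \emph{Liouville integrable}.
\end{definition}

A \emph{constant bracket} on a vector space $V$ is given by a skew-symmetric linear map $\pi_0\colon V^*\to V$. We call $L=\im\pi_0$ its \emph{leaf}. The leaf carries a symplectic form, its dimension is the rank of the bracket, and a linear function is a Casimir function if and only if it vanishes on~$L$. When a bracket is defined by listing some pairs of coordinates, the brackets of all other pairs are zero. A \emph{canonical pair} is a pair of coordinates with bracket~$1$.

\section{Liouville integrability of triangular quadratic maps}
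\label{scrit}

\subsection{Normal form and the criterion}
\label{snf}

Let $V=U_1\oplus U_2$ be a vector space of dimension $k$ over $\bK$. Consider a map
\begin{equation}
\label{tri}
F(u_1,u_2)=\big(S_1u_1,\;S_2u_2+b(u_1)\big),
\end{equation}
where the operator $S=S_1\oplus S_2$ is invertible and diagonalisable over $\bK$, and $b\colon U_1\to U_2$ is homogeneous quadratic. The maps~\eqref{tM} and~\eqref{tA} have this form with $u_1=(X,Z)$, $u_2=Y$, and $S=\id$. So does~\eqref{mK} for diagonalisable~$K$, with a different~$S$.

The classical Poincar\'e--Dulac normalisation (see~\cite{Arnold}) takes only one step for~\eqref{tri}. The operator $h\mapsto S_2\circ h-h\circ S_1$ on quadratic maps $U_1\to U_2$ is diagonalisable. Hence $b=b_0+S_2\circ h-h\circ S_1$ for some $h$ and some $b_0$ with $S_2\circ b_0=b_0\circ S_1$. Taking $u_2+h(u_1)$ as a new variable replaces $b$ by~$b_0$. This change of variables and its inverse are polynomial, so we may assume that
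\begin{equation}
\label{nf}
F(v)=S\big(v+w(v)\big),\qquad w\circ S=S\circ w,
\end{equation}
where $w$ is quadratic, depends only on $u_1$, and takes values in~$U_2$.

The following notation is used below.
\begin{itemize}
\item $E\subset U_2$ is the linear span of the values of $w$. It is $S$-invariant.
\item $H\subset V$ is the sum of the eigenspaces of $S$ whose eigenvalues are not roots of unity.
\item $\xi$ is the vector field $(\xi f)(v)=df_v(w(v))$. Its flow is $v\mapsto v+tw(v)$.
\item A function $f$ has \emph{weight} $\lambda$ if $f\circ S=\lambda f$. By~\eqref{nf}, $\xi$ preserves weights.
\item $\Gamma$ is the multiplicative group generated by the eigenvalues of $S$. For a homomorphism $\phi\colon\Gamma\to\bZ$, we denote by $\eta_\phi$ the linear vector field with $\eta_\phi f=\phi(\lambda)f$ for all polynomials $f$ of weight~$\lambda$.
\end{itemize}
Since $\Gamma$ is a finitely generated abelian group, an element of $\Gamma$ is killed by every $\phi$ if and only if it is a root of unity. Therefore, the values of the fields $\eta_\phi$ span~$H$.

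\begin{definition}
A constant bracket on $V$ with leaf $L$ is \emph{admissible} for~\eqref{nf} if
\begin{itemize}
\item[(A1)] it is invariant under $S$;
\item[(A2)] $\{\xi\alpha,\beta\}+\{\alpha,\xi\beta\}=0$ for all linear functions $\alpha$, $\beta$;
\item[(A3)] $E+H\subset L$.
\end{itemize}
\end{definition}

Note that (A2) is automatic when all the functions $\xi\alpha$ are Casimir functions.

\begin{theorem}
\label{tcrit}
For the map~\eqref{nf} and an integer $r\ge1$, the following are equivalent.
\begin{itemize}
\item[(a)] $F$ has an analytic Liouville structure of rank $2r$ on some invariant open set containing the origin.
\item[(b)] There is an admissible bracket of rank $2r$.
\item[(c)] $F$ has a polynomial Liouville structure of rank $2r$ on $V$ whose bracket is constant.
\end{itemize}
If $S=\id$, then in \textup{(c)} one can take linear Casimir functions and integrals of degree at most three.
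\end{theorem}

Clearly, (c) implies (a). The other two implications are proved in Subsections~\ref{snec} and~\ref{ssuf}.

\subsection{Necessary conditions}
\label{snec}

\begin{lemma}
\label{lfreeze}
Let $\pi(v)$ be the matrix of a smooth $F$-invariant Poisson bracket near the origin. Then the constant bracket $\pi_0=\pi(0)$ satisfies \textup{(A1)} and \textup{(A2)}.
\end{lemma}

\begin{proof}
Write $\pi(v)=\pi_0+\pi_1(v)+O(|v|^2)$ with $\pi_1$ linear. The Jacobian matrix $w'(v)$ is also linear in~$v$. Invariance of the bracket means that
\[
\pi(F(v))=S\big(\id+w'(v)\big)\,\pi(v)\,\big(\id+w'(v)\big)^{\top}S^{\top}.
\]
The terms of degree zero give $\pi_0=S\pi_0S^\top$, which is (A1). The terms of degree one give
\begin{equation}
\label{hom}
(\mathcal S-\id)\pi_1=B,
\end{equation}
where
\[
B(v)=w'(v)\pi_0+\pi_0w'(v)^\top,\qquad
(\mathcal S\pi_1)(v)=S^{-1}\pi_1(Sv)(S^\top)^{-1}.
\]
By~\eqref{nf}, we have $w'(Sv)S=Sw'(v)$. Together with (A1), this yields $\mathcal SB=B$. The operator $\mathcal S$ on linear matrix-functions is diagonalisable, so the kernel and the image of $\mathcal S-\id$ intersect trivially. Thus~\eqref{hom} forces $B=0$, which is (A2).
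\end{proof}

The next statement is a known property of normal forms (cf.~\cite[Lemma~2.2]{JS}). We include the short argument for our case.

\begin{lemma}
\label{linv}
If $f$ is analytic near the origin and $f\circ F=f$, then near the origin $\xi f=0$ and $\eta_\phi f=0$ for all~$\phi$.
\end{lemma}

\begin{proof}
We work with Taylor series truncated at an arbitrary degree. On this space $\xi$ is nilpotent, since it raises the degree, and $f\circ F=e^{\xi}(f\circ S)$. Let $f_\lambda$ be the component of $f$ of weight $\lambda$. Then $\lambda e^\xi f_\lambda=f_\lambda$. As $e^\xi$ is unipotent, $f_\lambda=0$ for $\lambda\ne1$, and so $\eta_\phi f=0$. Finally, $e^\xi-\id$ is the product of $\xi$ and an invertible operator commuting with $\xi$. Hence $e^\xi f=f$ gives $\xi f=0$.
\end{proof}

\begin{proof}[Proof of the implication \textup{(a)}$\Rightarrow$\textup{(b)}]
Let $\pi(v)$ be the matrix of the given bracket. The constant bracket $\pi_0=\pi(0)$ has rank $2r$, and by Lemma~\ref{lfreeze} it remains to check (A3).

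Let $\zeta$ be one of the fields $\xi$, $\eta_\phi$. By Lemma~\ref{linv}, $\zeta C_s=0$ for all $s$ in a ball around the origin. At a point $v$ where the $dC_s$ are independent, their common kernel has dimension $2r$ and contains $\im\pi(v)$, so it equals $\im\pi(v)$. Therefore, the matrix obtained by appending the column $\zeta(v)$ to $\pi(v)$ satisfies
\[
\rk\big(\pi(v)\,\big|\,\zeta(v)\big)\le 2r
\]
on a dense subset of the ball. By continuity, this holds in the whole ball.

Now take any $v\in V$. Since $\zeta$ is homogeneous, rescaling the last column gives $\rk\big(\pi(\varepsilon v)\,|\,\zeta(v)\big)\le2r$ for small $\varepsilon\ne0$. Letting $\varepsilon\to0$ and using $\rk\pi_0=2r$, we get $\zeta(v)\in\im\pi_0$. The vectors $\zeta(v)$ span $E+H$, so (A3) holds.
\end{proof}

Regular structures obey one more restriction.

\begin{lemma}
\label{lreg}
If $S=\id$ and $F$ has a regular Liouville structure of rank $2r$ on $V$, then $r\ge\dim E$.
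\end{lemma}

\begin{proof}
A smooth invariant $f$ satisfies $f(\varepsilon v+\varepsilon^2w(v))-f(\varepsilon v)=0$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$, we obtain $df_0(w(v))=0$. Thus the $k-r$ independent covectors $dC_s$, $dI_l$ at the origin vanish on~$E$.
\end{proof}

\subsection{Construction of integrals}
\label{ssuf}

\begin{proof}[Proof of the implication \textup{(b)}$\Rightarrow$\textup{(c)}]
Fix an admissible bracket with leaf $L$ and symplectic form $\omega$. Condition (A2) says that $\xi$ is a derivation of the bracket. So the flow of $\xi$ preserves the bracket, and by (A1) the same is true for~$F$.

\emph{Step 1: coordinates.}
Let $\perp$ denote the $\omega$-orthogonal complement in $L$, and put $E_0=E\cap E^\perp$. Choose $S$-invariant decompositions $E=E_0\oplus L_1$ and $E^\perp=E_0\oplus L_3$. The subspaces $L_1$, $L_3$ are symplectic and mutually orthogonal. The symplectic subspace $L_2=(L_1\oplus L_3)^\perp$ has dimension $2\dim E_0$ and contains $E_0$ as a Lagrangian subspace.

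Each $L_i$ has a Darboux basis of eigenvectors of $S$. Indeed, for an eigenvector $e\in L_i$ there is an eigenvector $e'\in L_i$ with $\omega(e,e')=1$, and one continues in the orthogonal complement of $e,e'$. In $L_2$ we take $e\in E_0$ at every step. We complete these bases by eigenvectors spanning a complement of $L$ in~$V$.

This gives linear coordinates consisting of Casimir functions $c_1,\dots,c_{k-2r}$ and canonical pairs $(q_l,p_l)$. The index $l$ runs over $J_1\sqcup J_2\sqcup J_3=\{1,\dots,r\}$, where $J_i$ corresponds to $L_i$. The coordinates $p_l$ and $q_l$ have mutually inverse weights $\lambda_l$ and $\lambda_l^{-1}$, and
\begin{equation}
\label{Espan}
E=\operatorname{span}\big(\{\partial_{q_l},\partial_{p_l}: l\in J_1\}\cup\{\partial_{q_l}: l\in J_2\}\big).
\end{equation}
Since $H\subset L$, the weights of the $c_s$ are roots of unity. Let $N$ be the least common multiple of their orders.

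Let $\cP$ be the ring of polynomials in the $c_s$ and the $p_l$ with $l\in J_2$. By~\eqref{Espan}, $\xi$ annihilates $\cP$ as well as $q_l,p_l$ for $l\in J_3$. We claim that
\begin{equation}
\label{inP}
\xi\alpha\in\cP\ \text{ for all linear }\alpha,\qquad\quad
\xi q_l\ne0\ \text{ for }l\in J_1\cup J_2.
\end{equation}
Indeed, $\xi\alpha=\alpha\circ w$ is constant along $E\subset U_2$. Condition (A2) with $\beta=p_l$ and $\beta=q_l$, $l\in J_3$, shows that $\xi\alpha$ does not depend on these coordinates either. The second statement holds because the values of $w$ span~$E$.

\emph{Step 2: the indices in $J_1$ and $J_3$.}
Set
\begin{equation}
\label{ints}
C_s=c_s^N,\qquad
I_l=q_l\,\xi p_l-p_l\,\xi q_l\quad(l\in J_1),\qquad
I_l=p_lq_l\quad(l\in J_3).
\end{equation}
These functions have weight $1$ and are annihilated by $\xi$, so they are $F$-invariant. By~\eqref{inP}, each $I_l$ is a polynomial in its own pair $q_l,p_l$ with coefficients in $\cP$. In particular, it does not involve any $q_j$ with $j\in J_2$. Hence the $I_l$ commute with each other and with the ring $\cP$, whose elements also commute among themselves.

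\emph{Step 3: the indices in $J_2$.}
We need $|J_2|$ more integrals. If $S=\id$, we take the $p_l$ with $l\in J_2$. Then $N=1$, and all the integrals have degree at most three.

For general $S$, let $\delta$ be the rank of the group generated by the $\lambda_l$, $l\in J_2$. The lattice
\[
\Lambda=\Big\{a\in\bZ^{J_2}:\ \prod_{l\in J_2}\lambda_l^{a_l}=1\Big\}
\]
has rank $|J_2|-\delta$. By~\eqref{inP}, the product $\prod_{l\in J_2}(p_l\,\xi q_l)$ is a nonzero element of $\cP$ of weight~$1$. If $a$ is the vector of exponents of the $p_l$ in one of its monomials, then all $a_l>0$ and $Na\in\Lambda$. Complete $Na$ to a maximal independent system in $\Lambda$, and add large multiples of $Na$ to the other vectors. We get $|J_2|-\delta$ independent vectors in $\Lambda$ with positive entries. The corresponding monomials $p^a\in\cP$ are $F$-invariant, and we take them as integrals.

For the last $\delta$ integrals, choose homomorphisms $\phi_1,\dots,\phi_\delta\colon\Gamma\to\bZ$ such that the matrix $\big(\phi_i(\lambda_l)\big)$, $l\in J_2$, has rank $\delta$. Put
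\[
G_i=\sum_{l=1}^r\phi_i(\lambda_l)\,p_lq_l.
\]
Evaluating on the coordinates, we see that $\{G_i,f\}=\eta_{\phi_i}f$. Hence $G_i$ commutes with all polynomials of weight $1$, including all the functions chosen above and the other~$G_j$. Since $\xi$ commutes with $\eta_{\phi_i}$, we have
\[
\{\xi G_i,f\}=\xi\{G_i,f\}-\{G_i,\xi f\}=0 .
\]
So $\xi G_i$ depends only on the $c_s$. It vanishes when all $p_l,q_l$ are zero, and therefore $\xi G_i=0$. As $G_i$ has weight $1$, it is $F$-invariant.

\emph{Step 4: independence.}
Arrange the functions in four groups: the $C_s$, the monomials in the $p_l$ with $l\in J_2$, the $I_l$ from~\eqref{ints}, and the $G_i$. Assign to these groups, respectively, the variables
\[
c_s;\qquad p_l\ (l\in J_2);\qquad p_l\ (l\in J_1\cup J_3);\qquad q_l\ (l\in J_2).
\]
The variables of each group do not occur in the preceding groups. At a generic point, the Jacobian matrix of each group with respect to its own variables has full row rank; for the third group this follows from~\eqref{inP}. Thus the differentials are independent outside a proper algebraic subset.
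\end{proof}

\section{Tetrahedron maps on matrices and on associative algebras}
\label{smat}

\subsection{The matrix maps}

The following lemma is used both here and in Section~\ref{sK}.

\begin{lemma}
\label{lrow}
Let $n\ge2$ and $V=(\mat_n(\bK))^3$. Suppose that
\[
\xi x_{ij}=\xi z_{ij}=0,\qquad \xi y_{ij}=\sum_{l=1}^n\mu_{lj}\,x_{il}z_{lj},\qquad \mu_{lj}\in\bK.
\]
If $\mu_{lj}\ne0$, then $z_{lj}$ is a Casimir function of every constant bracket satisfying \textup{(A2)}.
\end{lemma}

\begin{proof}
Let $\beta$ be any of the $3n^2$ coordinates. The polynomial $\xi\beta$ involves at most one row of $X$. Since $n\ge2$, we can choose a row $i$ which it does not involve. In the identity $\{\xi y_{ij},\beta\}+\{y_{ij},\xi\beta\}=0$ the second term does not contain $x_{il}$, and the coefficient of $x_{il}$ in the first term is $\mu_{lj}\{z_{lj},\beta\}$. Hence $\{z_{lj},\beta\}=0$.
\end{proof}

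\begin{theorem}
\label{tranks}
Let $n\ge2$ and $r\ge1$, and let $M\in\mat_n(\bK)$ have rank $\rho\ge1$. On $(\mat_n(\bK))^3$, the map~\eqref{tM} has
\begin{itemize}
\item[(i)] an analytic Liouville structure of rank $2r$ if and only if
\[
n^2\le 2r\le3n^2-2n\rho;
\]
\item[(ii)] a regular Liouville structure of rank $2r$ if and only if
\[
2n^2\le 2r\le3n^2-2n\rho;
\]
\item[(iii)] for $\bK=\bR$, a smooth Liouville structure of rank $2r$ if and only if
\[
2r\le3n^2-2n\rho.
\]
\end{itemize}
In all three cases the bracket can be taken constant. The functions can be taken polynomial of degree at most three in \textup{(i)} and linear in \textup{(ii)}.
\end{theorem}

\begin{proof}
Write $M=P\diag(\mathbf 1_\rho,0)\,Q$ with $P$, $Q$ invertible. Passing to the variables $XP$ and $QZ$, we may assume that $M=\diag(\mathbf 1_\rho,0)$. Then $S=\id$, $H=0$, and
\[
\xi y_{ij}=w_{ij}:=\sum_{l=1}^\rho x_{il}z_{lj}.
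\]
Every matrix unit has the form $XMZ$, so $E$ is the whole $Y$-space, of dimension $n^2$. We call the $2n\rho$ coordinates $x_{il},z_{lj}$ with $l\le\rho$ \emph{active}, and the other entries of $X$, $Z$ \emph{passive}.

Consider a smooth invariant bracket of constant rank $2r$, and let $\pi_0$ be its value at the origin. By Lemmas~\ref{lfreeze} and~\ref{lrow}, the active entries of $Z$ are Casimir functions of $\pi_0$. The involution $(X,Y,Z)\mapsto(Z^\top,Y^\top,X^\top)$ commutes with $\tb_M$, so the same holds for the active entries of $X$. This gives $2r\le3n^2-2n\rho$ in all three cases. The lower bound in (i) follows from Theorem~\ref{tcrit} and (A3). The lower bound in (ii) follows from Lemma~\ref{lreg}.

It remains to construct the structures.

(i) Choose $2r$ non-active coordinates which include all the $y_{ij}$, and split them into canonical pairs in any way. The $w_{ij}$ are Casimir functions and $E\subset L$. So the bracket is admissible, and Theorem~\ref{tcrit} applies.

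(ii) Pair each $y_{ij}$ with a passive coordinate, and form $r-n^2$ further pairs of passive coordinates. This bracket is admissible for the same reason. As integrals take one passive coordinate from each pair, and as Casimir functions take the unpaired coordinates.

(iii) In view of (i), we may assume that $2r<n^2$. Label the $y_{ij}$ and $w_{ij}$ by a single index $a=1,\dots,n^2$, and set
\[
\{y_{2l-1},y_{2l}\}=1,\qquad I_l=y_{2l-1}w_{2l}-y_{2l}w_{2l-1},\qquad l=1,\dots,r.
\]
The bracket is invariant, since the $w_a$ are Casimir functions, and the $I_l$ are invariants in involution. As Casimir functions take all entries of $X$, $Z$ together with
\[
e^{-1/w_a^2}\sin(2\pi y_a/w_a),\qquad a=2r+1,\dots,n^2,
\]
extended by zero to $w_a=0$. These functions are smooth and invariant under $y_a\mapsto y_a+w_a$. The differentials are independent on the open dense set where all $w_a$ and all $\cos(2\pi y_a/w_a)$ are nonzero.
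\end{proof}

\begin{corollary}
\label{cM}
Let $n\ge1$ and $M\in\mat_n(\bK)$. If $n\ge3$ is odd and $M$ is invertible, then $\tb_M$ has no analytic Liouville structure on $(\mat_n(\bK))^3$. In all other cases it has a polynomial one.

In particular, $\tm_{n,m}$ is analytically Liouville integrable if and only if $m\ne n$, or $n$ is even, or $n=1$.
\end{corollary}

\begin{proof}
For $M=0$ the map is the identity. For $n=1$ take $\{x_{11},y_{11}\}=1$, with the Casimir function $z_{11}$ and the integral $x_{11}$. In the remaining cases, the interval in Theorem~\ref{tranks}(i) starts at $n^2$ and has length $2n(n-\rho)$. It contains no even number exactly when $\rho=n$ and $n$ is odd.
\end{proof}

\begin{example}
\label{e22}
Let $n=m=2$, so that $w_{ij}=x_{i1}z_{1j}+x_{i2}z_{2j}$. Take
\[
\{y_{i1},y_{i2}\}=1,\qquad I_i=y_{i1}w_{i2}-y_{i2}w_{i1},\qquad i=1,2.
\]
The eight entries of $X$, $Z$ are the Casimir functions. By Theorem~\ref{tranks}, every analytic Liouville structure for $\tm_{2,2}$ has rank~$4$.
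\end{example}

\begin{example}
\label{e32}
Let $n=3$ and $m=2$, so that $w_{ij}=x_{i1}z_{2j}+x_{i2}z_{3j}$. The bracket
\[
\{y_{i1},y_{i2}\}=\{y_{i3},x_{i3}\}=1,\qquad i=1,2,3,
\]
on the $27$-dimensional space has rank $12$. The $15$ Casimir functions are $x_{i1}$, $x_{i2}$, $z_{ij}$. The six integrals are $x_{i3}$ and $y_{i1}w_{i2}-y_{i2}w_{i1}$. The possible ranks of analytic structures for $\tm_{3,2}$ are $10$, $12$, $14$. For $\tm_{3,3}$ the rank would have to equal $9$, which is impossible.
\end{example}

\begin{remark}
The idea of making the active coordinates Casimir functions and pairing each $y_{ij}$ with a passive coordinate is due to~\cite{IKR}. It gives the structures of rank $2n^2$ in part~(ii). By Theorem~\ref{tranks}, no regular structure exists for $\rho>n/2$, so beyond the range treated in~\cite{Ig,IKR} the differentials must become dependent somewhere.
\end{remark}

\begin{remark}
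The restrictions in Theorem~\ref{tranks} come from the fixed points of the map. In the notation of the proof of (iii), on the set $w_1\ne0$ one has the coordinates $y_1/w_1$, $\,w_1y_a-w_ay_1$ $(a\ge2)$, $\,x_{ij}$, $z_{ij}$. The map adds $1$ to the first of them and fixes the other $3n^2-1$. So on this set every positive even rank up to $3n^2$ occurs.
\end{remark}

\subsection{Arbitrary associative algebras}

Let $\cA\ne0$ be a finite-dimensional associative algebra over $\bC$, not necessarily with a unit. Ideals are understood to be linear subspaces, and $\cA^2$ is the span of all products. Put
\[
\Sigma=\{(X,Y,Z)\in\cA^3:\ X=Z=0\}.
\]
We call $\cA$ \emph{exceptional} if $\dim\cA$ is odd, $\cA^2=\cA$, and $\cA$ has neither a left nor a right ideal of dimension one.

\begin{theorem}
\label{talg}
\textup{(i)} If $\cA$ is not exceptional, then the map~\eqref{tA} has a Liouville structure on $\cA\times\cA\times\cA$ with a constant bracket, linear Casimir functions, and polynomial integrals of degree at most three.

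\textup{(ii)} If $\cA$ is exceptional, then~\eqref{tA} has no analytic Liouville structure on any invariant open set meeting $\Sigma$. On the complement of $\Sigma$ it has a polynomial Liouville structure of rank $\dim\cA+1$.
\end{theorem}

\begin{proof}
Here $S=\id$, and $E$ is the copy of $\cA^2$ in the $Y$-space. For a basis $e_a$ of $\cA$, we denote by $x_a,y_a,z_a,w_a$ the coordinates of $X,Y,Z,XZ$. When $\dim\cA=2g+1$, the index $a$ runs from $0$ to $2g$.

(i) By Theorem~\ref{tcrit}, it suffices to find a nonzero admissible bracket. Suppose that $\cA^2$ lies in a nonzero subspace $L\subset\cA$ of even dimension. Regard $L$ as a subspace of the $Y$-space. Any constant bracket with leaf $L$ is admissible, since the $w_a$ are Casimir functions. This covers the case of even $\dim\cA$, and the case where $\dim\cA\ge3$ is odd and $\cA^2\ne\cA$.

In the remaining cases $\dim\cA=2g+1$, and there is a one-dimensional left or right ideal $\bC e_0$. Suppose it is a right ideal; for a left ideal one replaces $x_0$ by $z_0$ below. Set
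\[
\{x_0,y_0\}=1,\qquad \{y_{2l-1},y_{2l}\}=1,\qquad l=1,\dots,g.
\]
The leaf contains the $Y$-space. The only coordinate which may fail to commute with $w_a$ is $y_0$, and $\{w_a,y_0\}$ is the $a$th coordinate of $e_0Z$. It vanishes for $a\neq0$. So (A2) has to be checked only for $\alpha=\beta=y_0$, where it holds by skew-symmetry. Thus the bracket is admissible.

(ii) Translations in $Y$ commute with $\tb_\cA$, so we may assume that the open set contains the origin. By Theorem~\ref{tcrit}, it suffices to show that there is no admissible bracket. We shall prove that (A2) makes all $x_a,z_a$ Casimir functions. Then the leaf lies in the $Y$-space, which equals $E$. By (A3) the leaf is $E$, which is impossible because $\dim E$ is odd.

Since there are no one-dimensional one-sided ideals, each of the equations $A\cA=0$ and $\cA A=0$ implies $A=0$. Let $\beta$ be a coordinate of $X$ or $Z$, and write $\{X,\beta\}=\sum_a\{x_a,\beta\}e_a$, and similarly for $Z$. Condition (A2) with $\alpha=y_a$ gives
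\[
\{X,\beta\}Z+X\{Z,\beta\}=0\qquad\text{for all } X,Z.
\]
Hence $\{X,\beta\}=\{Z,\beta\}=0$.

Now consider the matrix $D=(\{x_a,y_b\})$, and let $R_Z$ be the matrix of right multiplication by $Z$. By (A2), $\{w_a,y_b\}=\{w_b,y_a\}$. Setting $X=0$, we find that $R_ZD$ is symmetric for every $Z$. Suppose that $D\ne0$. A nonzero column of $D$ is not annihilated by all $R_Z$, so $G=R_{Z_0}D\neq0$ for some $Z_0$. By associativity, a product of right multiplications is a right multiplication. Therefore $G$, $R_ZG$, and $R_ZR_{Z'}G$ are all symmetric. This gives $R_ZG=GR_Z^\top$ and
\[
R_ZR_{Z'}G=GR_{Z'}^\top R_Z^\top=R_{Z'}GR_Z^\top=R_{Z'}R_ZG.
\]
Thus the operators $R_Z$ preserve the nonzero space $\im G$ and commute on it. They have a common eigenvector, which spans a one-dimensional right ideal. This contradiction shows that $D=0$. The same argument with left multiplications gives $\{z_a,y_b\}=0$. The first statement of (ii) is proved.

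For the second statement, consider the bivector field
\begin{equation}
\label{off}
\theta\wedge\partial_{y_0}+\sum_{l=1}^g\partial_{y_{2l-1}}\wedge\partial_{y_{2l}},\qquad
\theta=\sum_{a=0}^{2g}\big(x_a\partial_{x_a}-z_a\partial_{z_a}\big).
\end{equation}
The fields $\theta,\partial_{y_0},\dots,\partial_{y_{2g}}$ commute, so~\eqref{off} is Poisson. They are invariant under $\tb_\cA$, because $\theta w_a=0$, and they are linearly independent outside $\Sigma$. Hence~\eqref{off} is invariant and has rank $2g+2$ there. Take the $4g+1$ Casimir functions
\[
x_az_0\quad(0\le a\le2g),\qquad x_0z_b\quad(1\le b\le 2g),
\]
and the $g+1$ integrals
\[
x_0,\qquad y_{2l-1}w_{2l}-y_{2l}w_{2l-1}\quad(1\le l\le g).
\]
All these functions are invariant. The integrals commute, since they do not involve $y_0$ and use different pairs $y_{2l-1},y_{2l}$. The coordinates of $X$, $Z$ are rational functions of $x_0$ and the Casimir functions, and each $w_a$ is a nonzero polynomial because $\cA^2=\cA$. This proves independence.
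\end{proof}

The structure~\eqref{off} works over $\bR$ as well. So the non-integrable maps in Corollary~\ref{cM} become polynomially integrable, over both fields, once the subspace $X=Z=0$ is removed.

\begin{example}
The algebra $\mat_{n_1}(\bC)\oplus\dots\oplus\mat_{n_t}(\bC)$ is exceptional if and only if all $n_i\ge2$ and $n_1+\dots+n_t$ is odd. A commutative algebra is never exceptional, since its multiplication operators have a common eigenvector. Neither is the group algebra of a finite group, where the sum of all group elements spans an ideal.
\end{example}

When a tetrahedron map is placed at the vertices of a cubic lattice with doubly periodic initial data, one time step applies the map to finitely many triples and then shifts the variables of each of the three kinds. The criterion covers such evolutions too.

\begin{corollary}
Let $\dim\cA$ be even. Let $F$ be the map which applies $\tb_\cA$ to each of finitely many triples $(X_i,Y_i,Z_i)$ and then permutes the $X_i$, the $Y_i$, and the $Z_i$ by three arbitrary permutations. Then $F$ has a polynomial Liouville structure.
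\end{corollary}

\begin{proof}
The map has the form~\eqref{tri}, where $u_2$ consists of the $Y_i$ and $S$ has finite order. So $S$ is diagonalisable and $H=0$. In the variables of the normal form~\eqref{nf}, put the same constant symplectic bracket on each $Y_i$, and let the coordinates of all $X_i,Z_i$ be Casimir functions. This bracket is admissible.
\end{proof}

\section{Matrix generalisations of Sergeev's map}
\label{sK}

Let $n\ge2$, and let $K\in\mat_n(\bC)$ be invertible and diagonalisable, with eigenvalues $\kappa_1,\dots,\kappa_n$. For $\lambda\ne0$ define
\begin{gather*}
\nu(\lambda)=\#\{j:\kappa_j=\lambda\},\qquad
\sigma(\lambda)=\#\{(l,j):\kappa_l=\lambda\kappa_j\},\\
\tau(\lambda)=n\,\nu(\lambda)+\sigma(\lambda)-\nu(\lambda)\nu(\lambda^2).
\end{gather*}
Note that $\sigma(\lambda)=\sigma(\lambda^{-1})$. We call an eigenvalue $\lambda$ of $K$ \emph{resonant} if $\lambda^2$ is also an eigenvalue.

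\begin{theorem}
\label{tK}
The map~\eqref{mK} has an analytic Liouville structure on $(\mat_n(\bC))^3$ if and only if the following conditions hold.
\begin{itemize}
\item[(K1)] Every eigenvalue $\lambda$ which is not a root of unity is non-resonant and satisfies $\nu(\lambda^{-1})=\nu(\lambda)$.
\item[(K2)] Every resonant eigenvalue $\lambda\ne\pm1$ satisfies $n\,\nu(\lambda)\le\tau(\lambda^{-1})$.
\item[(K3)] If $n$ is odd, then $K\ne\mathbf 1_n$.
\end{itemize}
In this case it has a polynomial Liouville structure.
\end{theorem}

\begin{proof}
Conjugating $X,Y,Z$ by the same matrix, we may assume that $K=\diag(\kappa_1,\dots,\kappa_n)$. The coordinates $x_{ij}$, $y_{ij}$, $z_{lj}$ have weights $1$, $\kappa_j$, $\kappa_l/\kappa_j$, respectively. The change of variables from Subsection~\ref{snf} replaces $y_{ij}$ by
\[
y_{ij}+\sum_{l:\ \kappa_l\ne\kappa_j^2}\frac{\kappa_j}{\kappa_j^2-\kappa_l}\,x_{il}z_{lj},
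\]
which we again denote by $y_{ij}$. The map then has the form~\eqref{nf} with
\[
\xi x_{ij}=\xi z_{ij}=0,\qquad
\xi y_{ij}=\kappa_j^{-1}\sum_{l:\ \kappa_l=\kappa_j^2}x_{il}z_{lj}.
\]
So $E$ is spanned by the $\partial_{y_{ij}}$ with $\kappa_j$ resonant. We call $z_{lj}$ \emph{active} if $\kappa_l=\kappa_j^2$. The other entries of $Z$ and all entries of $Y$ are called \emph{free}. An active $z_{lj}$ has weight $\kappa_j$. Hence there are $\nu(\lambda)\nu(\lambda^2)$ active and $\tau(\lambda)$ free coordinates of weight~$\lambda$. By Theorem~\ref{tcrit}, we must decide when a nonzero admissible bracket exists.

Suppose that it exists, and let $L_\lambda$ be the $\lambda$-eigenspace of $S$ in its leaf. By (A1), $\dim L_\lambda=\dim L_{\lambda^{-1}}$. By Lemma~\ref{lrow}, the active coordinates vanish on $L$. Since the entries of $X$ have weight $1$, it follows that $\dim L_\lambda\le\tau(\lambda)$ for $\lambda\ne1$.

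If $\lambda$ is not a root of unity, then $H\subset L$ gives $\dim L_\lambda=n\nu(\lambda)+\sigma(\lambda)$. Comparing this with $\tau(\lambda)$ and with $\dim L_{\lambda^{-1}}$, we obtain (K1). If $\lambda\ne\pm1$ is resonant, then $E\subset L$ gives
\[
n\nu(\lambda)\le\dim L_\lambda=\dim L_{\lambda^{-1}}\le\tau(\lambda^{-1}),
\]
which is (K2). Condition (K3) follows from Corollary~\ref{cM}.

Conversely, assume (K1)--(K3). Call a coordinate \emph{required} if its weight is not a root of unity, or if it is $y_{ij}$ with $\kappa_j$ resonant. By (K1), all required coordinates are free. It suffices to find a nonempty set of free coordinates which contains the required ones and splits into pairs of mutually inverse weights. Indeed, if these pairs are declared canonical, then (A1) and (A3) hold by construction, and (A2) holds because all $\xi y_{ij}$ are Casimir functions. We treat each set of weights $\{\lambda,\lambda^{-1}\}$ separately.
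\begin{itemize}
\item Let $\lambda$ not be a root of unity. By (K1), there are equally many coordinates of weights $\lambda$ and $\lambda^{-1}$. We take all of them.
\item Let $\lambda\ne\pm1$ be a root of unity, and let $e(\lambda)$ be the number of required coordinates of weight $\lambda$. By (K2), the number $\max\big(e(\lambda),e(\lambda^{-1})\big)$ exceeds neither $\tau(\lambda)$ nor $\tau(\lambda^{-1})$. We take this many free coordinates of each of the two weights, including the required ones.
\item Let $\lambda=\pm1$. We take the required coordinates of weight $\lambda$. If their number is odd, then $\lambda$ is resonant and $n$ is odd, and we add one more free coordinate of weight $\lambda$. For $\lambda=-1$ this is $z_{lj}$ with $\kappa_l=-1$, $\kappa_j=1$. For $\lambda=1$ it is $z_{jj}$ with $\kappa_j\ne1$, which exists by (K3).
\end{itemize}
If there are no required coordinates, then there are no active ones either, and we take the pair $z_{11},z_{22}$.
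\end{proof}

\begin{example}
For generic $K$ condition (K1) fails, so $\tm_K$ has no analytic Liouville structure. Every diagonalisable $K\in\mat_2(\bC)$ with $\det K=1$ satisfies (K1)--(K3). For $K=\diag(\mathrm i,-1)$, where $\mathrm i^2=-1$, the eigenvalue $\mathrm i$ is resonant and $n\nu(\mathrm i)=2>1=\tau(-\mathrm i)$. So (K2) fails, although $K$ has finite order.
\end{example}

\begin{remark}
Conjugation by $(X,Y,Z)\mapsto(Z,Y,X)$ preserves all the properties considered above. Therefore, the same results hold for the tetrahedron maps $(X,Y+ZMX,Z)$, $(X,Y+ZX,Z)$, and $(KXK^{-1},YK+ZX,Z)$ from~\cite{Ig,IKR}.
\end{remark}

\section{Conclusion}
\label{sconc}

We have reduced analytic Liouville integrability of the triangular quadratic maps~\eqref{tri} to the existence of an admissible constant bracket. This settles the problem from~\cite{IKR} for all $n$ and $m$: the map $\tm_{n,m}$ has a polynomial Liouville structure unless $m=n\ge3$ is odd, and then it has no analytic one. The exception disappears if one allows $C^\infty$ invariants over $\bR$, or if one removes the subspace $X=Z=0$. The same criterion decides integrability of~\eqref{tA} for all finite-dimensional complex algebras and of~\eqref{mK} for diagonalisable complex~$K$.

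The following questions are not answered here.
\begin{itemize}
\item Lemma~\ref{lfreeze} uses diagonalisability of $S$. We do not know the analogue of Theorem~\ref{tK} for matrices $K$ with nontrivial Jordan blocks.
\item Theorem~\ref{tcrit} applies to real associative algebras, but the proof of Theorem~\ref{talg}(ii) uses a common eigenvector over $\bC$. It remains to describe the non-integrable real algebras in terms of their ideals.
\item One can ask whether a similar analysis at fixed points restricts the invariant Poisson brackets of rational noncommutative tetrahedron maps, such as those in~\cite{DK,IKR23}.
\end{itemize}

\end{document}
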